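# Jump-defect media in the nonlinear Schrödinger model: infinitely many defects and their continuum limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integrable jump-defect of the focusing nonlinear Schrödinger model is extended from finite arrays to any uniformly locally finite measure of defects. This includes infinite periodic or disordered arrays, dense sets of defects, and continuous or singular densities. For every such medium the initial value problem has a unique global solution, a Lax representation and a generating function of conserved quantities. The solution depends continuously on the medium, and every medium is a limit of finite arrays. A lattice of weak defects with spacing $\varepsilon$ converges to an integrable field theory coupled to spins, with an error of exactly order $\varepsilon$. The soliton is found explicitly in an arbitrary medium.

## 1. Introduction

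A point impurity normally destroys the integrability of a nonlinear field theory. Bowcock, Corrigan and Zambon [1] found an exception in which the field jumps, its two values being related by a Bäcklund transformation imposed at a single point. Corrigan and Zambon [2] carried this construction over to the nonlinear Schrödinger equation (NLS),
$$iu_t+u_{xx}+2|u|^2u=0. \tag{1.1}$$
If $u$ and $v$ are the fields to the left and right of a defect of strength $\alpha$, their conditions are
$$u_x-v_x=(u+v)\Omega,\qquad u_t-v_t=i(u_x+v_x)\Omega+i(u-v)(|u|^2+|v|^2), \tag{1.2}$$
where $\Omega^2+|u-v|^2=\alpha^2$. They gave a Lax pair and the transmission of one and two solitons, and observed that the construction can be repeated at several points.

Much has been added since. Caudrelier [3] derived the conserved charges systematically. Hamiltonian formulations were given by Avan and Doikou [4], whose defect carries a spin, and by Caudrelier and Kundu [5]. Xia and Zhou [6] treated finitely many moving defects, and Gruner [7] proved that any number of solitons cross a defect independently. These works concern finitely many defects, and either conservation laws or special solutions. For a different kind of impurity, a point nonlinearity, infinite random arrays and their continuum limit have been analysed in [8, 9].

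This paper removes the restriction to finitely many jump-defects and solves the initial value problem for general data. Since (1.2) contains time derivatives and a square root, it is not clear at first what a dense set of such conditions should mean. The answer is a single system in which the defects enter through a measure. Its finite arrays will be shown to obey bounds independent of the number of defects, and these bounds allow the limits to be taken.

Two ingredients are borrowed. Extending data by a Bäcklund transformation is a known device for half-line problems [10, 11]. Also, a Lax matrix with a simple pole generates the Maxwell–Bloch flow (see [12] for the discrete version), and Lax pairs combining such poles with the NLS hierarchy were constructed in [13]. The constant-density case of the system below is a pair of this type. The new points are its derivation from defects, the extension to arbitrary measures, and the theorems stated in section 2.

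## 2. The nonlinear Schrödinger equation with a medium of defects

Let $\mu$ be a positive measure on the line with $\|\mu\|=\sup_x\mu([x,x+1])<\infty$. Its atoms have masses $\alpha_j$ and positions $x_j$, and its non-atomic part is $\mu_c$. Attach to each point a unit spin,
$$n=\begin{pmatrix}\omega&s\\ \bar s&-\omega\end{pmatrix},\qquad \omega^2+|s|^2=1 .$$
The *medium* is the matrix-valued measure $M=n\mu$, whose total variation is $\mu$. Write $\langle f\rangle=\frac12(f(x+)+f(x-))$. The field equations are
$$u_x=p+s\mu,\tag{2.1}$$
$$iu_t+p_x+F=0,\qquad F=2|u|^2u+2\langle u\rangle\,\omega\mu,\tag{2.2}$$
$$n_t=[\langle R\rangle,n],\qquad R=i\begin{pmatrix}|u|^2&p\\ \bar p&-|u|^2\end{pmatrix}.\tag{2.3}$$
In components, (2.3) reads $s_t=2i\langle|u|^2\rangle s-2i\langle p\rangle\omega$ and $\omega_t=-2\,\mathrm{Im}(\langle p\rangle\bar s)$.

Away from the support of $\mu$ this is (1.1). At an isolated atom, (2.1) says that the field jumps by $\alpha s$. Then (2.2) and the equation for $s$ become (1.2), with $\Omega=\alpha\omega$. The equation for $\omega$ selects the branch of the square root.

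A *state* is a pair $(u,M)$ satisfying (2.1) for which the *size*
$$\|\mu\|+\int|p|^2dx+\mathcal N,\qquad\text{where}\quad \mathcal N=\int|u|^2dx+\int(1+\omega)\,d\mu,$$
is finite. Thus an infinite medium is a finite excitation of the vacuum $\omega=-1$. If $\mu$ has finite mass, the spins are unrestricted.

Below, $C$ denotes a constant depending only on a bound for the size and on the intervals of space and time under discussion. Let $I_j=[j,j+1]$. Since $|s|^2\le2(1+\omega)$, equation (2.1) gives
$$\sum_j\sup_{I_j}|u|^2\le C. \tag{2.4}$$

A *solution* on $[0,T]$ is a measurable family of states with fixed $\mu$ and bounded size, having the following three properties. First, $\operatorname{ess\,sup}_x\int_0^T|p|^2dt<\infty$. Second, (2.2) holds in the integrated form
$$\phi_x=-i(u-u_0)-\int_0^tF\,dt',\qquad \phi=\int_0^tp\,dt'. \tag{2.5}$$
Third, (2.3) holds for $\mu$-almost every $x$.

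The last requirement makes sense because of the first two. By (2.5), $\phi$ has one-sided limits in $x$. These are limits of averages bounded in $H^1(0,T)$, so they define $p(x\pm,\cdot)\in L^2(0,T)$ at every $x$. In particular,
$$n=g\,n_0\,g^{-1},\qquad g_t=\langle R\rangle g,\quad g(x,0)=1,\quad g\in SU(2).$$

For a measure $\eta$, let $[\eta]_L$ be the supremum of $|\eta(J)|$ over all intervals $J\subset[-L,L]$, single points included. A sequence of states will be said to *converge* if the sizes are bounded, $u^\ell\to u$ in $L^2_{\rm loc}$, and $[M^\ell-M]_L\to0$ for every $L$.

**Theorem 1.** *Every state is the initial value of a solution defined for all $t\ge0$, with size bounded uniformly in $t$. It is the only solution with these data on any interval $[0,T]$. If a sequence of initial states converges, then $u^\ell(x\pm,t)\to u(x\pm,t)$ and $[M^\ell(t)-M(t)]_L\to0$, locally uniformly in $x$ and $t$. Every state is a limit of states with finitely many defects.*

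For integrability, put $\sigma_3=\mathrm{diag}(1,-1)$ and
$$U=-\frac{ik}2\sigma_3+Q,\qquad V=-\frac{ik^2}2\sigma_3+kQ+R,\qquad Q=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix}.$$
Define the transport matrix $\Psi$ by
$$\Psi(x,y)=1+\int_{(y,x]}d\mathcal A(x')\,\Psi(x'-,y),\qquad d\mathcal A=U\,dx-\frac ikM .$$
An atom contributes the factor $1-i\alpha n/k$, which is the defect matrix of [2] up to conventions. Let $\Psi^0$ be the transport matrix of the vacuum $u=0$, $n=-\sigma_3$.

**Theorem 2.** *For every solution and every $k\neq0$,*
$$\partial_t\Psi(x,y)=V(x+)\Psi(x,y)-\Psi(x,y)V(y+). \tag{2.6}$$
*For sufficiently large $\mathrm{Im}\,k$, the limit*
$$\mathcal Q(k)=\lim_{x\to\infty,\ y\to-\infty}\log(\Psi_{11}/\Psi^0_{11})$$
*exists, is analytic in $k$, and is independent of $t$. Moreover $ik\mathcal Q(k)\to\mathcal N$ as $k\to i\infty$.*

The last result gives the rate of the continuum limit for a pulse in an initially quiescent medium, that is, one with $s_0=0$.

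**Theorem 3.** *Let $u$ and $\tilde u$ be solutions with the same initial field $u_0\in H^1$ and with initial media $\sigma_3\Omega_0$ and $\sigma_3\tilde\Omega_0$. Here $\Omega_0,\tilde\Omega_0$ are real signed measures and $\Omega_0$ has no atoms. Let $d$ be the supremum of $|\Omega_0(J)-\tilde\Omega_0(J)|$ over intervals of length at most $1$. Then*
$$\sum_j\sup_{x\in I_j}\int_0^T|u-\tilde u|^2dt\le Cd^2. \tag{2.7}$$
*In particular, take $\Omega_0=-\rho\,dx$ with constant $\rho>0$, and $\tilde\Omega_0=-\rho\varepsilon\sum_{j\in\mathbb Z}\delta_{j\varepsilon}$. For every $u_0\ne0$ and $T>0$, the error $\sup_x\|u-\tilde u\|_{L^2(0,T)}$ lies between two positive multiples of $\varepsilon$ when $\varepsilon$ is small.*

## 3. Finitely many defects

The following standard facts about (1.1) on the whole line will be used [14]. Data in $H^1$ give a global solution $w\in C(\mathbb R;H^1)$, unique among solutions locally bounded in $H^1$. It conserves $\int|w|^2$ and $E(w)=\int(|w_y|^2-|w|^4)$. The norm of $w_y$ in $L^4([0,T];L^\infty)$ is bounded in terms of $T$ and $\|w(0)\|_{H^1}$. The solution depends continuously on the data in these norms, and smooth data give smooth solutions.

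Let $\psi$ solve the Lax pair $\psi_y=U\psi$, $\psi_t=V\psi$ of $w$ at $k=i\alpha$, and set
$$n=2\psi\psi^\dagger/|\psi|^2-1,\qquad v=w+\alpha s .$$
The value of $n$ at one point may be chosen freely. For smooth $w$, the Darboux theorem [15] says that $v$ solves (1.1) and that $1-i\alpha n/k$ transforms the Lax pair of $w$ into that of $v$. In components,
$$s_y=-(v+w)\omega,\qquad \omega_y=\mathrm{Re}\,((v+w)\bar s)=\frac{|v|^2-|w|^2}{\alpha},\qquad n_t=\tfrac12[R(v)+R(w),n]. \tag{3.1}$$

The second equation gives $\|v\|_2^2\le\|w\|_2^2+2\alpha$, and the first then bounds $v$ in $H^1$. By approximation, all of this extends to $H^1$ solutions. Since $s\in H^1$, the function $\omega$ tends to $1$ or $-1$ at each end of the line.

Put $\Omega=\alpha\omega$. Using $|v_y|^2-|w_y|^2=-\frac12\Omega\,\partial_y|v+w|^2$ and $\Omega^2+|v-w|^2=\alpha^2$, one finds
$$(|v_y|^2-|v|^4)-(|w_y|^2-|w|^4)=-\partial_y\left(\Omega(|v|^2+|w|^2)+\tfrac13\Omega^3\right). \tag{3.2}$$

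Now take a state with defects at $x_1<\dots<x_N$, and put $x_0=-\infty$, $x_{N+1}=\infty$. Let $w_j=u_0$ on $(x_j,x_{j+1})$. These functions are extended to the whole line as follows.

Suppose $w_{j-1}$ is known for $y\le x_j$. Solve the first two equations (3.1) for a spin $n_j(y)$ on $y\le x_j$, starting from $n_j(x_j)=n_0(x_j)$, and set $w_j=w_{j-1}+\alpha_js_j$ there. By (2.1) this joins continuously to the given piece of $w_j$. Induction on $j$ extends every $w_j$ to the left. The same procedure, starting from $w_N$, extends them to the right. As before, (3.1) shows that each $w_j$ lies in $H^1$.

Evolve each $w_j$ by (1.1). The Darboux transform of $w_{j-1}$ determined by $n_j(x_j)$ agrees with $w_j$ at $t=0$, and hence at all times. Therefore
$$u=w_j\ \text{ on }(x_j,x_{j+1}),\qquad n(x_j,t)=n_j(x_j,t)$$
is a global solution of (2.1)–(2.3), and it satisfies (2.6).

To obtain uniform bounds, introduce the energy
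$$\mathcal E=\int(|p|^2-|u|^4)\,dx-2\int\langle|u|^2\rangle\omega\,d\mu-\frac13\sum_j\alpha_j^3(1+\omega(x_j)^3).$$
Fix $m$. Integrate (3.1) and (3.2) over $y<x_j$ for $j\le m$, and over $y>x_j$ for $j>m$. Summing over $j$ gives
$$\int|w_m|^2=\mathcal N-\sum_j\theta_j,\qquad E(w_m)=\mathcal E+\frac13\sum_j\alpha_j^2\theta_j. \tag{3.3}$$
Here $\theta_j=\alpha_j(1+\omega_j(\mp\infty))$, with the upper sign for $j\le m$. Each $\theta_j$ is continuous in $t$ by (3.1), and takes only the values $0$ and $2\alpha_j$. It is therefore constant, so $\mathcal N$ and $\mathcal E$ are conserved.

The first identity in (3.3) gives $\sum\theta_j\le\mathcal N$. Since $\alpha_j\le\|\mu\|$, it follows that
$$\int|w_m|^2\le\mathcal N,\qquad E(w_m)\le\mathcal E+\tfrac13\|\mu\|^2\mathcal N .$$
Also $\mathcal E\le C$, by (2.4) at $t=0$. The Gagliardo–Nirenberg inequality now gives $\|w_m(t)\|_{H^1}\le C$, **independently of $m$, $N$ and $t$**.

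In particular $|u|\le C$. Since $\omega\le1+\omega$ and $1+\omega^3\le3(1+\omega)$, conservation of $\mathcal E$ bounds $\int|p|^2$. Finally, $\partial_tw_m$ is bounded in $H^{-1}$, and interpolation with $H^1$ gives a Hölder bound in time. Altogether, uniformly in $x$,
$$\text{size}(t)\le C,\qquad \|p(x\pm,\cdot)\|_{L^2(0,T)}\le C,\qquad |u(x\pm,t)-u(x\pm,t')|\le C|t-t'|^{1/4}, \tag{3.4}$$
where the first constant does not depend on $T$.

## 4. Infinitely many defects

Two elementary facts are needed. First, suppose $g_t=Ag$ and $\tilde g_t=\tilde A\tilde g$, with $g(0)=\tilde g(0)=1$. Integrating $(\tilde g^{-1}g)_t=\tilde g^{-1}(A-\tilde A)g$ by parts gives
$$g-\tilde g=Dg-\tilde g\int_0^t\tilde g^{-1}(DA-\tilde AD)g\,dt',\qquad D=\int_0^t(A-\tilde A)\,dt'. \tag{4.1}$$
Thus $\sup|g-\tilde g|\le C\sup|D|$ when $A$ and $\tilde A$ are bounded in $L^1(0,T)$.

Second, for a function $f$ of bounded pointwise variation on an interval $J\subset[-L,L]$,
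$$\Big|\int_Jf\,d\eta\Big|\le C(\sup|f|+\operatorname{Var}f)\,[\eta]_L. \tag{4.2}$$
For monotone $f$ this holds because the level sets are intervals, and the general case follows by decomposition.

Consider a sequence of solutions obeying (3.4) uniformly, whose initial states converge to $(u_0,M_0)$. It will be shown that a subsequence converges to a solution, in the sense of Theorem 1. Work on $[-L,L]\times[0,T]$, and then diagonalise over $L$ and $T$.

*The spins.* By (2.5), the variation in $x$ of $\langle\phi^\ell\rangle$ is dominated by the measure $C(dx+\mu^\ell)$, uniformly in $t$. By (2.1), the variation of $\langle|u^\ell|^2\rangle$ is bounded. Apply (4.1) to the matrices $g^\ell$ at consecutive points of a partition and sum. This shows that $g^\ell(\cdot,t)$ has uniformly bounded variation.

The $g^\ell$ are also equicontinuous in $t$. By Helly's theorem, a subsequence converges to some $g$ at every $x$, uniformly in $t$. Put $M(t)=gM_0g^{-1}$, and write
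$$M^\ell(t)-M(t)=g^\ell(M_0^\ell-M_0)(g^\ell)^{-1}+\big(g^\ell M_0(g^\ell)^{-1}-gM_0g^{-1}\big).$$
Use (4.2) on the first term and dominated convergence on the second. This gives $[M^\ell(t)-M(t)]_L\to0$ uniformly in $t$.

*The field.* The function $u^\ell(x+,t)-\int_{(-L,x]}s^\ell d\mu^\ell$ has $x$-derivative $p^\ell$. It is therefore bounded and equicontinuous in $x$, and by (3.4) and (2.3) it is equicontinuous in $t$. Along a further subsequence, $u^\ell(x\pm,t)$ converges uniformly and $p^\ell(t)$ converges weakly. The limits satisfy (2.1).

*The remaining equations.* Since $\langle u^\ell\rangle$ has bounded variation and converges uniformly, (4.2) gives $[F^\ell-F]_L\to0$ uniformly in $t$. Hence (2.5) passes to the limit, and $\phi^\ell(x\pm,t)$ converges uniformly. By (4.1), the limit $g$ solves $g_t=\langle R\rangle g$, which gives (2.3). The bounds (3.4) persist by lower semicontinuity. For the size, this uses lower semicontinuity of the total variation $\mu$.

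It remains to approximate a given state by finite arrays. Divide $[-\ell,\ell]$ into finitely many intervals $J$, each either a single point or of length and $\mu$-measure at most $1/\ell$. Place a defect with matrix $M_0(J)$ at one point of each $J$. The resulting medium satisfies $[M_0^\ell-M_0]_\ell\le4/\ell$. Also $\|\mu^\ell\|\le3\|\mu\|$, and the triangle inequality shows that $\int(1+\omega)d\mu$ is not increased.

Let $\chi(x)=e^{-x}$ for $x\ge0$ and $\chi(x)=0$ otherwise, so that $(\partial_x+1)\chi*f=f$. Set
$$u_0^\ell=\chi*(u_0+p_0+s_0^\ell\mu^\ell),\qquad p_0^\ell=p_0+u_0-u_0^\ell .$$
These satisfy (2.1) and have bounded size. Moreover $u_0^\ell-u_0=\chi*(s_0^\ell\mu^\ell-s_0\mu)\to0$ locally uniformly, by (4.2).

Every state therefore has a global solution obeying (3.4). Once uniqueness is known, every solution obeys (3.4). The compactness argument then proves the continuity statement of Theorem 1 as well.

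## 5. Uniqueness

The difference of two solutions will be estimated by a Laplace transform in time. Let $\lambda=\gamma+i\tau$ with $\gamma\ge1$, and define
$$\hat f=\int_0^\infty e^{-\lambda t}f\,dt,\qquad \|f\|_{Y^\sigma}^2=\frac1{2\pi}\int|\lambda|^{2\sigma}|\hat f|^2d\tau .$$
Thus $\|f\|_{Y^0}=\|e^{-\gamma t}f\|_2$. The space $Y^1$ consists of functions with $f(0)=0$ and has norm $\|e^{-\gamma t}f_t\|_2$.

For functions on $[0,T]$, take the infimum over extensions to $t>T$. All operators used below are causal, so their bounds hold for these restricted norms. An operator bounded on $Y^0$ and $Y^1$ uniformly in $\gamma$ is uniformly bounded on $Y^{1/2}$, by interpolation. For functions of $x$ and $t$, put
$$|||f|||_\sigma^2=\sum_j\operatorname*{ess\,sup}_{x\in I_j}\|f(x,\cdot)\|_{Y^\sigma}^2 .$$
One-sided limits are weak limits of averages. Hence this norm controls the $L^2(\nu;Y^\sigma)$ norm of $f(x\pm)$ for any positive measure $\nu$ with $\|\nu\|<\infty$.

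**The linear problem.** Suppose $v,q\in L^2(\mathbb R\times[0,T])$ and $\vartheta=\int_0^tq\,dt'$ satisfy
$$v_x=q+f_1\nu,\qquad \vartheta_x=-iv-\int_0^tf_2\,dt'\,\nu. \tag{5.1}$$
Then, with $C$ depending only on $\|\nu\|$,
$$|||v|||_0+|||\vartheta|||_{1/2}\le C\gamma^{-1/2}\left(\|f_1\|_{L^2(\nu;Y^{1/2})}+\|f_2\|_{L^2(\nu;Y^0)}\right). \tag{5.2}$$

To prove this, extend the sources beyond $T$. Let $z^2=-i\lambda$ with $\mathrm{Re}\,z>0$, and put $h=\frac12e^{-z|x|}$ and $h_o=h\operatorname{sgn}x$. Since $h'=-zh_o$ and $h_o'=\delta-zh$, the transformed equations are solved by
$$\hat v=h_o*(\hat f_1\nu)+z^{-1}h*(\hat f_2\nu),\qquad z\hat\vartheta=ih*(\hat f_1\nu)+iz^{-1}h_o*(\hat f_2\nu). \tag{5.3}$$

Now $|z|\ge\gamma^{1/2}$ and $\mathrm{Re}\,z\ge\gamma/(2|z|)$. Young's inequality on the lattice of intervals $I_j$ therefore gives
$$\Big(\sum_j\sup_{I_j}\big(|h|*(|f|\nu)\big)^2\Big)^{1/2}\le C\Big(1+\frac1{\mathrm{Re}\,z}\Big)\|f\|_{L^2(\nu)}\le C|z|\gamma^{-1/2}\|f\|_{L^2(\nu)} .$$
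Squaring and integrating over $\tau$ proves (5.2) for the functions (5.3).

These functions vanish for $t<0$ by analyticity in $\lambda$. They coincide with the given solution on $[0,T]$, because the time integral of the difference of the two $v$'s is an $L^2$ solution of the free Schrödinger equation with zero initial value.

**Finiteness of the norms.** For any solution, $|||u|||_0<\infty$ by (2.4). To see that $|||\phi|||_{1/2}<\infty$, extend all terms of (2.5) beyond $T$ by the same reflection and cut-off. On $I_j$, the transform $\hat\phi$ is the sum of two functions. One has derivative $-i\widehat{(u-u_0)}$, and the other is bounded by $|\lambda|^{-1}\int_{I_j}|\hat F|$. Applying $\sup|f|^2\le\|f\|_2^2+2\|f\|_2\|f_x\|_2$ to the first gives
$$|\lambda|\sup_{I_j}|\hat\phi|^2\le C\left(\|\lambda\hat\phi\|^2_{L^2(I_j)}+\|\widehat{u-u_0}\|^2_{L^2(I_j)}+\Big(\int_{I_j}|\hat F|\Big)^2\right). \tag{5.4}$$
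The right side is summable in $j$ and integrable in $\tau$, since $p,u\in L^2$ and $F$ has a square-integrable density with respect to $dx+\mu$.

**The spin equation.** Let $A,\tilde A\in L^2(0,T;su(2))$, extended by zero. Regard the right side of (4.1) as a linear operator $\mathcal TD$. It is bounded on $Y^0$, by the Cauchy–Schwarz and Young inequalities. It is also bounded on $Y^1$, because
$$(\mathcal TD)_t=D_tg+\tilde A\,\mathcal TD,\qquad e^{-\gamma t}|\mathcal TD|\le e^{-\gamma t}\int_0^t|D_t|\,dt'\le \|D\|_{Y^1}.$$
Both bounds are uniform in $\gamma$. Multiplication by $g$ or $\tilde g$ is bounded on $Y^0$ and $Y^1$ for the same reason. Interpolation gives, for every constant unit spin $n_0$,
$$\|gn_0g^{-1}-\tilde gn_0\tilde g^{-1}\|_{Y^{1/2}}\le C\|D\|_{Y^{1/2}}. \tag{5.5}$$

For two solutions, let $\delta$ denote the difference of corresponding quantities, and take $A=\langle R\rangle$, $\tilde A=\langle\tilde R\rangle$. The entries of $D$ are then $i\langle\delta\phi\rangle$, $i\langle\delta\bar\phi\rangle$ and $\pm i\int_0^t\delta\langle|u|^2\rangle$. Hence
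$$\Big(\sum_j\sup_{x\in I_j}\|D\|^2_{Y^{1/2}}\Big)^{1/2}\le CX,\qquad X=|||\delta u|||_0+|||\delta\phi|||_{1/2}<\infty. \tag{5.6}$$

Suppose now that the two solutions have the same initial state. Then $(\delta u,\delta p)$ solves (5.1) with $\nu=dx+\mu$, $f_1\nu=\delta s\,\mu$ and $f_2\nu=\delta F$. The fields are bounded, so (5.5) and (5.6) bound both source norms by $CX$, with $C$ independent of $\gamma$. Therefore
$$X\le C\gamma^{-1/2}X .$$
Taking $\gamma$ large gives $X=0$. This completes the proof of Theorem 1.

## 6. Argument for integrability

Let $G(x,t)$ solve $G_t=V(x+,t)G$ with $G(x,0)=1$. Equation (2.6) is equivalent to
$$\Psi(x,y;t)\,G(y,t)=G(x,t)\,\Psi(x,y;0),$$
which holds for finite arrays by section 3. For a general solution, take the approximating arrays of section 4. Then $G^\ell\to G$ by (4.1). The Duhamel formula for product integrals [16] reads
$$\Psi^\ell(x,y)-\Psi(x,y)=\int_{(y,x]}\Psi^\ell(x,x')\,d(\mathcal A^\ell-\mathcal A)(x')\,\Psi(x'-,y).$$
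Both outer factors have bounded variation, so (4.2) gives $\Psi^\ell\to\Psi$. This proves (2.6).

The conserved quantities are extracted by a Riccati equation, as in [3]. The ratio $\Gamma=\Psi_{21}/\Psi_{11}$ vanishes at $x=y$ and satisfies
$$d\Gamma=(ik\Gamma-\bar u-u\Gamma^2)\,dx-i\,\frac{\bar s-2\omega\Gamma-s\Gamma^2}{k-i\mu(\{x\})(\omega+s\Gamma)}\,d\mu, \tag{6.1}$$
where $\Gamma$ on the right is the left limit. If $\mathrm{Im}\,k$ is large, then as long as $|\Gamma|\le1$,
$$|\Gamma(x)|\le\int_y^xe^{-(x-x')\,\mathrm{Im}\,k}\Big(2|u|\,dx'+\frac C{|k|}(|s|+|\Gamma|)\,d\mu\Big).$$
This gives $|\Gamma|\le C/\mathrm{Im}\,k$, so the condition $|\Gamma|\le1$ persists.

Iterating the same inequality and using (2.4), the numbers $\sup_{I_j}|\Gamma|$ are dominated by a square-summable sequence independent of $y$. The difference of two such solutions of (6.1) decays exponentially to the right. Hence $\Gamma$ has a limit as $y\to-\infty$. The equation for $\Psi_{11}$ and dominated convergence now give
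$$\mathcal Q(k)=\int u\Gamma\,dx-\frac ik\int(1+\omega+s\Gamma)\,d\mu_c+\sum_j\log\Big(1-\frac{i\alpha_j(1+\omega+s\Gamma)}{k+i\alpha_j}\Big)_{x_j}. \tag{6.2}$$
All terms converge absolutely and locally uniformly in $k$, so $\mathcal Q$ is analytic.

The same Riccati argument, run in the variable $y$, gives $|\Psi_{12}/\Psi_{11}|\le1$. The constant parts of $V_{11}$ cancel in (2.6), and therefore
$$|\partial_t\log\Psi_{11}|\le C_k\sum_{x'=x,y}(|u|+|p|)(x'+,t).$$
Since $u,p\in L^2(\mathbb R\times[0,T])$, the right side tends to zero in $L^1(0,T)$ along suitable sequences $x\to\infty$, $y\to-\infty$. Thus $\mathcal Q$ is conserved.

Finally, let $k=i\beta$ with $\beta\to\infty$. The integral form of (6.1) shows that $\beta\Gamma\to-\bar u$ in $L^2(dx)$ and $\Gamma\to0$ in $L^2(\mu)$. Equation (6.2) then gives $ik\mathcal Q\to\mathcal N$, which proves Theorem 2.

## 7. A single soliton meeting a medium

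Let $\kappa=a+ic$ with $a>0$ and $c\neq0$. For $x\ge0$ define
$$Z(x)=\exp\Big(\frac{2\mu_c((0,x])}\kappa\Big)\prod_{0<x_j\le x}\frac{\kappa+\alpha_j}{\kappa-\alpha_j}.$$
For $x<0$, use the reciprocal of the corresponding expression over $(x,0]$. Put
$$\zeta=Z(x)e^{\kappa x+i\kappa^2t},\qquad b=\frac{2a|\zeta|^2}{1+|\zeta|^2}.$$
For every $\mu$, a solution is given by
$$u=\frac{2a\zeta}{1+|\zeta|^2},\qquad p=(\kappa-b)u,\qquad s\mu=u_x-p,\qquad (1+\omega)\mu=b_x-|u|^2. \tag{7.1}$$

For a finite array this is the soliton of [2], with the negative square root. To check it, let $w$ and $v$ be the whole-line solitons given by the values of $Z$ on the left and right of a defect. Let $b_-$ and $b_+$ be their functions $b$, and put $\Omega=-\alpha+b_+-b_-$. Then $\Omega_y=|v|^2-|w|^2$, and
$$v_y-w_y+\Omega(v+w)=v(\kappa-\alpha-b_-)-w(\kappa+\alpha-b_+)=0 .$$
These are the spatial equations (3.1), so section 3 applies.

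For general $\mu$, retain the large atoms and collect the rest of the measure into small ones, as in section 4. Since $\log\frac{\kappa+\alpha}{\kappa-\alpha}=2\alpha/\kappa+O(\alpha^3)$, the functions $Z^\ell$ converge locally uniformly. The states (7.1) then converge, their sizes being bounded because $\mathcal N=2a$ and $|p|\le|\kappa||u|$. On the non-atomic part of the limit, differentiation gives
$$\omega=-1+\frac{2|u|^2}{|\kappa|^2},\qquad s=\frac{4a\zeta(\bar\kappa-\kappa|\zeta|^2)}{|\kappa|^2(1+|\zeta|^2)^2}.$$
These satisfy $\omega^2+|s|^2=1$, so the limiting medium has total variation $\mu$. Theorem 1 now shows that (7.1) is a solution.

The soliton is centred where $|\zeta|$ passes through $1$. If $x^{-1}\log|Z(x)|$ has a limit $\ell_0$ at both ends of the line, its mean velocity is $2ac/(a+\ell_0)$. Such a limit exists for periodic media, and almost surely for stationary ergodic media with $\|\mu\|<\infty$. Disorder therefore slows the soliton without trapping it or causing radiation. For constant density $\rho$ the velocity is
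$$\frac{2c}{1+2\rho/(a^2+c^2)} .$$

Two defects of fixed strength brought together produce the square of $(\kappa+\alpha)/(\kappa-\alpha)$, which is not the factor of any single defect. This is why convergence of media was defined on intervals, rather than weakly.

## 8. The continuum limit

Consider the two solutions of Theorem 3, and put $\nu=dx+\mu+\tilde\mu$ and $\eta=\Omega_0-\tilde\Omega_0$. Define $n^*=g\sigma_3g^{-1}$ at every $x$, with entries $\omega^*,s^*$, and define $\tilde n^*$ similarly. Then
$$M-\tilde M=(n^*-\tilde n^*)\tilde\Omega_0+n^*\eta .$$
The difference $(\delta u,\delta p)$ therefore solves (5.1) with two kinds of source. The first kind is bounded by $CX$ exactly as in section 5. The second consists of $s^*\eta$, added to $f_1\nu$, and $B\eta$, added to $f_2\nu$, where $B=2u\omega^*$.

Fix $\gamma$ so large that the first kind contributes at most $X/2$ in (5.2). Constants may now depend on $\gamma$. It remains to show that the second kind contributes at most $Cd$.

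**Regularity of the limiting solution.** Comparison with $\tilde g=1$ in (5.5), together with (5.4), gives $|||n^*-\sigma_3|||_{1/2}\le C$. Also $n^*_t$ is bounded in $L^2(dx;Y^0)$, by (2.3). Next,
$$\|u-u_0\|_{L^2(dx;Y^{1/2})}\le C. \tag{8.1}$$

To prove (8.1), put $f=u-u_0$. Since $s_0=0$, equation (2.1) gives
$$f=f^{(1)}+f^{(2)},\qquad f^{(1)}=\chi*(f+p-p_0),\quad f^{(2)}=\chi*(s\mu).$$
Here $f^{(1)}\in L^2_tH^1_x$, while $f^{(2)}\in L^2(dx;Y^{1/2})$ because $s=\pm s^*$. By (2.2), $f_t\in L^2_tH^{-1}_x$. Extend in time as before and take a Fourier transform in $x$, with variable $\xi$. Then
$$|z\hat f|\le|\xi\hat f^{(1)}|+|z\hat f^{(2)}|\quad(|\xi|\ge|z|),\qquad |z\hat f|\le\frac{2|\lambda\hat f|}{1+|\xi|}\quad(|\xi|\le|z|),$$
and (8.1) follows.

Now apply (5.5) to $g$ at two points $x<x'$. Since $\mu$ has no atoms, the entries of $D$ are, up to signs, factors of $i$ and conjugation,
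$$-i\int_x^{x'}(u-u_0)-\int_x^{x'}\!\!\int_0^tF\qquad\text{and}\qquad\int_0^t\!\int_x^{x'}2\,\mathrm{Re}(\bar u\,u_x).$$
By (8.1), their $Y^{1/2}$ norms are bounded by the integral over $[x,x']$ of a function in $L^2(dx+\mu)$. Hence $n^*$ is continuous in $x$, and $n_x^*$ has a density bounded in $L^2(\nu;Y^{1/2})$.

Consequently $B_x$ has a density bounded in $L^2(\nu;Y^0)$. Also
$$B-2u_0=2(u-u_0)\omega^*+2u_0(\omega^*-1)$$
is bounded in $L^2(dx;Y^{1/2})$.

**Removing the oscillating measure.** Put $P=\chi*\eta$. Then $\eta=P_x+P$, and $|P|\le Cd$ by (4.2). The new unknowns
$$v=\delta u-Ps^*,\qquad q=\delta p+PB$$
solve (5.1) with the sources $s^*\eta$ and $B\eta$ replaced respectively by
$$P(s^*-s^*_x-B)\qquad\text{and}\qquad P(B-B_x+is^*_t).$$
The change of unknowns alters $X$ by at most $Cd$. By the preceding bounds, the new sources have norms at most $Cd$ in (5.2), with one exception. This is the time-independent term $r=-2Pu_0$ in the first source, for which $\|r\|_2\le Cd$.

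By (5.3), the contribution of $r$ to $\hat v$ and $z\hat\vartheta$ is a combination of $y_\pm/\lambda$. Here $y_\pm=h_\pm*r$, and $h_\pm$ is the restriction of $h$ to $\pm x>0$. The equation $\pm y'+zy=r/2$ implies $2\,\mathrm{Re}\,z\,\|y\|_2^2\le\|y\|_2\|r\|_2$. Therefore
$$\sum_j\sup_{I_j}|y|^2\le\|y\|_2^2+\|(|y|^2)'\|_1\le C(\|y\|_2^2+\|r\|_2^2).$$

In Fourier space, $y_\pm$ is obtained from $r$ by the multiplier $\frac12(z\pm i\xi)^{-1}$. Let $\Delta=|z^2+\xi^2|=|\xi^2+\tau-i\gamma|$. Since $|\xi|\le|z|+\Delta^{1/2}$,
$$\frac1{|\lambda||z\pm i\xi|}\le\frac{2|z|+\Delta^{1/2}}{|\lambda|\Delta}\le\frac2\Delta+\frac1{|\lambda|}.$$
The right side is bounded in $L^2(d\tau)$ uniformly in $\xi$. Thus $r$ also contributes at most $Cd$. It follows that $X\le X/2+Cd$, which proves (2.7).

**Sharpness.** For the lattice, $d\le\rho\varepsilon$, which gives the upper bound. For the lower bound, note that $u$ is continuous, whereas $\tilde u$ jumps by $-\rho\varepsilon\tilde s^*$ at each lattice point. By (5.5) and (5.6), $\|\tilde s^*-s^*\|_{L^2(0,T)}\le C\varepsilon$ at every point. Hence, for every integer $j$,
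$$\sup_x\|u-\tilde u\|_{L^2(0,T)}\ge\tfrac12\rho\varepsilon\left(\|s^*(j\varepsilon,\cdot)\|_{L^2(0,T)}-C\varepsilon\right).$$

If $s^*$ vanished identically, (2.3) would give $p=0$, and (2.1) would then give $u=0$. So when $u_0\ne0$, the continuous function $x\mapsto\|s^*(x,\cdot)\|_{L^2(0,T)}$ is bounded away from zero on some interval. That interval contains lattice points for all small $\varepsilon$. This completes the proof of Theorem 3.

## 9. Discussion

The jump-defect is the point-mass case of an integrable medium described by an arbitrary measure. The key fact is (3.3): between any two defects the field is part of a whole-line NLS solution, whose number and energy are bounded independently of how many defects are present. As a result, infinite and dense arrays have well-defined dynamics, and a fine lattice of weak defects approaches a continuous medium of spins driven by the field.

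Some questions remain open. The charges $\mathcal Q(k)$ have been shown to be conserved, but their Poisson brackets have not been considered. Conservation of $\mathcal E$ has been proved only for finite arrays, which was enough to bound all solutions. The sharp rate requires quiescent initial spins and a limit without atoms, although the convergence in Theorem 1 requires neither. It would also be interesting to determine the long-time behaviour of an inverted region, $\omega=+1$, and to let the second Bäcklund parameter of [3] vary across the medium.
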